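\documentclass{amsart}
\usepackage{latexsym, amssymb, amsmath}

\newtheorem{conj}{Conjecture}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\vol}{\operatorname{Vol}}

\title[Pseudo biharmonic Sasakian hypersurfaces]{Pseudo biharmonic Sasakian hypersurfaces\\ in complete Riemannian manifolds\\ of negative curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
H.~Urakawa conjectured that a pseudo biharmonic isometric immersion of a complete strictly pseudoconvex CR manifold into a Riemannian manifold of non-positive curvature is pseudo harmonic. We disprove this conjecture in every dimension $2n+1\geq3$. Our examples are complete Sasakian manifolds, properly embedded as hypersurfaces in complete simply connected manifolds of negative curvature. We also determine how fast the curvature of the target has to decrease for such examples to exist. For proper immersions into complete manifolds with $-LG(\rho)^2\leq K^N\leq0$, where $\rho$ is the distance from a point and $G$ is a regular growth function, the conjecture is true if and only if $\int_0^\infty dr/G(r)=\infty$.
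\end{abstract}

\maketitle

\section{Introduction}\label{intro}

A map $\phi$ between Riemannian manifolds is harmonic when its tension field $\tau(\phi)$ vanishes. It is {\em biharmonic} when it is a critical point of $\int|\tau(\phi)|^2$ (cf.~\cite{Jiang}). B.-Y.~Chen \cite{Chen} conjectured that Euclidean spaces contain no biharmonic submanifolds other than the minimal ones. R.~Caddeo, S.~Montaldo and C.~Oniciuc \cite{CMO} extended the question to targets of non-positive curvature. After Y.-L.~Ou and L.~Tang \cite{OT} found incomplete counterexamples to this extension, the following global form was proposed (cf.~\cite{Maeta}).

\begin{conj}\label{riem}
In a Riemannian manifold of non-positive sectional curvature, all complete biharmonic submanifolds are minimal.
\end{conj}

Conjecture \ref{riem} was confirmed by N.~Nakauchi and H.~Urakawa \cite{NU} for square integrable mean curvature. For proper immersions, it was confirmed by K.~Akutagawa and S.~Maeta \cite{AM} in Euclidean spaces, and by S.~Maeta \cite{Maeta} in complete targets whose curvature decreases at a polynomial rate of order less than $2$.

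There is a parallel, subelliptic theory in CR geometry. Let $M^{2n+1}$ be a strictly pseudoconvex CR manifold with a contact form $\theta$ and the Webster metric $g_\theta$. Let $\{X_i\}_{i=1}^{2n}$ be a local orthonormal frame of $\ker\theta$. E.~Barletta, S.~Dragomir and H.~Urakawa \cite{BDU} call a map $\phi:M\to N$ {\em pseudo harmonic} if
$$\tau_b(\phi):=\sum_{i=1}^{2n}\bigl(\nabla^\phi_{X_i}d\phi(X_i)-d\phi(\nabla_{X_i}X_i)\bigr)$$
vanishes, where $\nabla$ is the Tanaka-Webster connection. S.~Dragomir and S.~Montaldo \cite{DM} studied the critical points of $\int|\tau_b(\phi)|^2$. They are called {\em pseudo biharmonic} maps, and they are the solutions of
\begin{equation}\label{EL}
\Delta_b^\phi\tau_b(\phi)+\sum_{i=1}^{2n}R^N(\tau_b(\phi),d\phi(X_i))d\phi(X_i)=0.
\end{equation}
Here $\Delta_b^\phi=\sum_i(\nabla^\phi_{X_i}\nabla^\phi_{X_i}-\nabla^\phi_{\nabla_{X_i}X_i})$ and $R^N(X,Y)=[\nabla^N_X,\nabla^N_Y]-\nabla^N_{[X,Y]}$.

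H.~Urakawa \cite{Urakawa} posed the following problem, and solved it affirmatively under $L^2$ assumptions.

\begin{conj}[\cite{Urakawa}]\label{CR}
Let $(M,g_\theta)$ be a complete strictly pseudoconvex CR manifold, and let $N$ be a Riemannian manifold of non-positive sectional curvature. Then every pseudo biharmonic isometric immersion $\phi:(M,g_\theta)\to N$ is pseudo harmonic.
\end{conj}

To our knowledge, Conjecture \ref{CR} has remained open. In this article we answer it in the negative. To measure the curvature of the target, we use the following notion.

\begin{defi}
A smooth even function $G:\R\to[1,\infty)$ is called a {\em growth function} if $0\leq G'\leq C_0G$ on $[0,\infty)$ for some constant $C_0$. We say that a complete Riemannian manifold $N$ has {\em curvature growth at most $G$} if
$$K^N\geq-L\,G(\rho)^2,\qquad \rho={\rm dist}_N(\cdot,q_0),$$
for some $L\geq1$ and $q_0\in N$.
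\end{defi}

Our main result reads as follows.

\begin{thm}\label{main}
Let $n\geq1$, and let $G$ be a growth function with $\int_0^\infty dr/G(r)<\infty$. Then there exist
\begin{enumerate}
\item[(a)] a complete Riemannian manifold $N$, diffeomorphic to $\R^{2n+2}$, with $K^N\leq-\frac12$ and with curvature growth at most $G$,
\item[(b)] a complete Sasakian manifold $(M,g_\theta)$, diffeomorphic to $\R^{2n}\times S^1$,
\item[(c)] a proper isometric embedding $\phi:(M,g_\theta)\to N$,
\end{enumerate}
such that $\phi$ is pseudo biharmonic and $|\tau_b(\phi)|$ lies between two positive constants.
\end{thm}

\begin{cor}
Conjecture $\ref{CR}$ is false in every dimension $2n+1\geq3$.
\end{cor}

The condition on $G$ in Theorem \ref{main} cannot be weakened.

\begin{thm}\label{proper}
Let $G$ be a growth function with $\int_0^\infty dr/G(r)=\infty$. Let $N$ be a complete Riemannian manifold with $K^N\leq0$ and with curvature growth at most $G$. Then every proper pseudo biharmonic isometric immersion of a strictly pseudoconvex CR manifold into $N$ is pseudo harmonic.
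\end{thm}

Taking $G(r)=(1+r^2)^{\beta/4}$ in the two theorems, we get the following.

\begin{cor}\label{power}
Consider proper immersions into complete manifolds such that $-L(1+\rho^2)^{\beta/2}\leq K^N\leq0$ for some $L$. In this class, Conjecture $\ref{CR}$ is true for $0\leq\beta\leq2$ and false for every $\beta>2$.
\end{cor}

\begin{rmk}
For an isometric immersion, (\ref{EL}) has a tangential part as well as a normal part. We solve the tangential part by means of the contact structure. Since the Reeb field $T$ is not parallel, the components of the second fundamental form between $T$ and $\ker\theta$ enter the horizontal equations without derivatives. These equations can therefore be solved algebraically, for an arbitrary $T$-invariant function $|\tau_b(\phi)|>0$ (Lemma \ref{hyp}). This step has no counterpart for Conjecture \ref{riem}, about which we make no claim.
\end{rmk}

In Section \ref{Pre} we fix the notation and recall some curvature formulas. Section \ref{Main} is devoted to Theorem \ref{main}, and Section \ref{Prop} to Theorem \ref{proper}. In Section \ref{Vol} we treat Conjecture \ref{CR} under a condition on the volume growth of $M$.

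\section{Preliminaries}\label{Pre}

We refer to \cite{Blair}, \cite{DT} for the basic facts below. All manifolds are smooth and connected. Let $J$ be the complex structure of $\ker\theta$, extended by $JT=0$. Vectors in $\ker\theta$ are called horizontal. The Webster metric is
$$g_\theta=\tfrac12d\theta(\cdot,J\cdot)+\theta\otimes\theta,$$
where $d\theta(X,Y)=X\theta(Y)-Y\theta(X)-\theta([X,Y])$. Other normalizations in the literature differ from this one by constant rescalings of $\theta$ and $g_\theta$.

The pseudohermitian torsion is trace free. Hence $\sum_i\nabla_{X_i}X_i$ is the same for the Tanaka-Webster and the Levi-Civita connections. {\em From now on $\nabla$ is the Levi-Civita connection.} We have $\nabla_TT=0$, so that $\dv W=\sum_i\langle\nabla_{X_i}W,X_i\rangle$ for horizontal $W$. The sub-Laplacian is
$$\Delta_bu=\sum_i\nabla^2u(X_i,X_i)=\dv(\nabla_bu),$$
where $\nabla_bu$ is the horizontal part of the gradient. If $\phi$ is an isometric immersion with second fundamental form $B$, then $\tau_b(\phi)=\sum_iB(X_i,X_i)$ is a normal vector field.

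Equation (\ref{EL}) is preserved when the metrics of $M$ and $N$ are multiplied by the same constant. For $\kappa>0$, we call $(M,g)$ {\em $\kappa$-Sasakian} if $\kappa^2g$ is the Webster metric of a Sasakian manifold. In this case $T$ and $X_i$ are normalized with respect to $g$, and
\begin{equation}\label{sas}
\nabla_XT=\kappa JX,\qquad (\nabla_XJ)Y\in\R T\quad\text{for horizontal }X,Y.
\end{equation}
The basic example is as follows. Let $(\Sigma,g_\Sigma,J)$ be a K\"ahler manifold with K\"ahler form $\omega=g_\Sigma(J\cdot,\cdot)$, and suppose that $d\alpha=2\omega$. For constants $a,b>0$, the metric $a^2g_\Sigma+b^2(dz+\alpha)^2$ on $\Sigma\times S^1$ is $\kappa$-Sasakian with $\kappa=b/a^2$. Its CR structure is the lift of $J$ to $\ker(dz+\alpha)$.

We shall use three standard groups of formulas.

\smallskip
\noindent{\em Circle bundles.} Let $(Q,g_Q)$ be a Riemannian manifold with Levi-Civita connection $D$, a positive function $b$ and a $1$-form $\sigma$. Put $F=d\sigma$. For the metric $g_Q+b^2(dz+\sigma)^2$ on $Q\times S^1$, set $V=b^{-1}\partial_z$, and identify vector fields on $Q$ with their lifts orthogonal to $V$. The Levi-Civita connection satisfies
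$$\nabla_XY=D_XY-\tfrac b2F(X,Y)V,\quad \langle\nabla_XV,Y\rangle=\tfrac b2F(X,Y),\quad \nabla_VV=-b^{-1}Db.$$
Consequently, for orthonormal $X,Y\in TQ$,
\begin{equation}\label{KK}
\begin{aligned}
K(X,Y)&=K^Q(X,Y)-\tfrac34b^2F(X,Y)^2,\\
K(V,Y)&=-b^{-1}D^2b(Y,Y)+\tfrac14b^2|F(Y,\cdot)|^2,\\
\langle R(X,Y)Y,V\rangle&=\tfrac12b\,(D_YF)(X,Y)+\tfrac32(Yb)F(X,Y).
\end{aligned}
\end{equation}

\smallskip
\noindent{\em Warped products.} Let $g_Q=dt^2+a(t)^2g_\Sigma$ with $\Sigma$ K\"ahler. For orthonormal $X,Y$, define $\mu\geq0$ by $\mu^2=1-dt(X)^2-dt(Y)^2$. Then
\begin{equation}\label{warp}
\begin{aligned}
K^Q(X,Y)&=-(1-\mu^2)\frac{a''}{a}+\mu^2\,\frac{K^\Sigma-a'^2}{a^2},\\
(D_Y\omega)(X,Y)&=-3\,\frac{a'}{a}\,dt(Y)\,\omega(X,Y),
\end{aligned}
\end{equation}
where $K^\Sigma$ is evaluated on the projected plane when $\mu\neq0$.

\smallskip
\noindent{\em Conformal changes.} If $\hat g=e^{2w}g$ and $X,Y$ are $g$-orthonormal, then
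\begin{equation}\label{conf}
\begin{aligned}
e^{2w}\hat K(X,Y)={}&K(X,Y)-\nabla^2w(X,X)-\nabla^2w(Y,Y)\\
&+(Xw)^2+(Yw)^2-|\nabla w|^2.
\end{aligned}
\end{equation}

\section{Proof of main theorem}\label{Main}

We first reduce (\ref{EL}) to a single scalar equation. For a hypersurface with unit normal $\nu$, we write
$$AX=\nabla^N_X\nu,\qquad h=\sum_{i=1}^{2n}\langle AX_i,X_i\rangle,\qquad\text{so that}\quad\tau_b(\phi)=-h\nu.$$

\begin{lemm}\label{hyp}
Let $M^{2n+1}$ be a $\kappa$-Sasakian manifold, isometrically immersed in $N^{2n+2}$. Assume that $Th=0$, and that for all horizontal $X$,
\begin{equation}\label{shape}
AX=\frac h{2n}X+\langle\xi,X\rangle T,\qquad\text{where}\quad\xi=\frac{2-n}{4n\kappa}\,J\nabla h.
\end{equation}
Then $(\ref{EL})$ holds if and only if
\begin{equation}\label{normal}
\Delta_bh=h\Bigl(\frac{h^2}{2n}+|\xi|^2-\sum_{i=1}^{2n}K^N(\nu,X_i)\Bigr).
\end{equation}
\end{lemm}

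\begin{proof}
The Gauss and Weingarten formulas give
$$\Delta_b^\phi(h\nu)=\Bigl(\Delta_bh-h\sum_i|AX_i|^2\Bigr)\nu+2A\nabla h+h\sum_i(\nabla_{X_i}A)X_i.$$
Since $\sum_i|AX_i|^2=h^2/(2n)+|\xi|^2$, the normal part of (\ref{EL}) is (\ref{normal}). We have to show that the tangential part vanishes.

Let $Y$ be tangent to $M$. By the Codazzi equation,
$$\langle R^N(\nu,X_i)X_i,Y\rangle=\langle(\nabla_{X_i}A)X_i,Y\rangle-\langle(\nabla_YA)X_i,X_i\rangle.$$
We differentiate $h={\rm tr}A-\langle AT,T\rangle$, and note that $\xi$ is the horizontal part of $AT$. This gives
$$\sum_i\langle(\nabla_YA)X_i,X_i\rangle=Yh+2\langle AT,\nabla_YT\rangle=\langle\nabla h-2\kappa J\xi,Y\rangle.$$
Up to sign, the tangential part of (\ref{EL}) is therefore
$$W=2A\nabla h+2h\sum_i(\nabla_{X_i}A)X_i-h\nabla h+2\kappa hJ\xi.$$
By (\ref{shape}), there is a function $q$ such that
$$A=\frac h{2n}I+q\langle T,\cdot\rangle T+\langle T,\cdot\rangle\xi+\langle\xi,\cdot\rangle T.$$
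The second and third terms do not contribute to $\sum_i(\nabla_{X_i}A)X_i$, because $\langle T,X_i\rangle=0$ and $\langle\nabla_{X_i}T,X_i\rangle=0$. Hence
$$\sum_i(\nabla_{X_i}A)X_i=\frac1{2n}\nabla h+(\dv\xi)T+\kappa J\xi,$$
and we obtain
$$W=h\Bigl(\frac{2-n}n\nabla h+4\kappa J\xi\Bigr)+2(\xi h+h\dv\xi)T.$$
The first bracket vanishes by the definition of $\xi$, and so does $\xi h$. Finally, (\ref{sas}) and the symmetry of the Hessian give
$$\dv(J\nabla h)=-\sum_i\nabla^2h(X_i,JX_i)=0.$$
Thus $W=0$.
\end{proof}

In the rest of this section, $G$ is as in Theorem \ref{main}, and
$$\kappa=\frac1{20n},\qquad k(r)=\lambda\,G(\kappa r),$$
where $\lambda$ is a large parameter. We have $k\geq\lambda$ and $0\leq k'\leq C_0k$ on $[0,\infty)$. The letter $C$ denotes constants which are independent of $\lambda$ and of the parameter $\delta$ introduced below.

The next lemma provides the base of our Sasakian manifold. It is a K\"ahler manifold with a small bounded potential.

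\begin{lemm}\label{base}
For all large $\lambda$, there exist a complete K\"ahler metric $g_\Sigma$ on $\Sigma=\R^{2n}$ and a smooth function $f\geq0$ with the following properties. Here $r$ is the distance from the origin, and $\alpha=g_\Sigma(J\nabla f,\cdot)$.
\begin{enumerate}
\item[(i)] $d\alpha=2\omega$ and $\Delta f=2n$.
\item[(ii)] $-5k(r)^2\leq K^\Sigma\leq-4$.
\item[(iii)] The eigenvalues of $\nabla^2f$ lie in $[-5,5]$, and $\bigl|\nabla^2|\alpha|^2\bigr|\leq C$.
\item[(iv)] $f+|\alpha|+\bigl|\nabla|\alpha|^2\bigr|\leq C/\lambda$.
\end{enumerate}
\end{lemm}

\begin{proof}
Let $j$ be the solution of $j''=k^2j$ with $j(0)=0$ and $j'(0)=1$. It is a smooth odd function with $j'\geq1$. Write the round metric of $S^{2n-1}$ as $g_{FS}+\sigma_0^2$. Here $\sigma_0$ is the standard contact form, and $g_{FS}$ is pulled back from $\mathbb{C}P^{n-1}$ (it is zero if $n=1$). Then
$$g_\Sigma=dr^2+j^2g_{FS}+(jj')^2\sigma_0^2$$
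is a smooth complete $U(n)$-invariant K\"ahler metric, with $\omega=\frac12d(j^2\sigma_0)$. Set
$$p=\frac j{j'},\qquad f=\int_0^rp(s)\,ds.$$
Then $\alpha=j^2\sigma_0$, $|\alpha|=p$ and $p'=1-k^2p^2$.

The eigenvalues of $\nabla^2r$ are $0$ on $\partial_r$, $p^{-1}+k^2p$ on $J\partial_r$, and $p^{-1}$ on the orthogonal complement $E$ of these two vectors. So the eigenvalues of $\nabla^2f$ are $1-k^2p^2$, $1+k^2p^2$ and $1$. This proves (i).

At a point where $kp=2$, we would have $(kp)'=k'p-3k\leq2C_0-3\lambda<0$. Since $p(0)=0$, it follows that
$$0\leq kp\leq2,\qquad|p'|\leq3,\qquad f\leq\frac2{\lambda\kappa}\int_0^\infty\frac{ds}{G(s)}.$$
This gives (iv) and the first part of (iii). The eigenvalues of $\nabla^2(p^2)$ are
$$2p'^2-4kk'p^3-4k^2p^2p',\qquad2p'(1+k^2p^2),\qquad2p'.$$
They are bounded independently of $\lambda$, which completes the proof of (iii).

For (ii), it suffices to consider points with $r>0$. If $X\in E$ is a unit vector, then
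\begin{align*}
K^\Sigma(\partial_r,J\partial_r)&=-(jj')''/(jj')=-4k^2-2kk'p,\\
K^\Sigma(\partial_r,X)&=-j''/j=-k^2,\\
K^\Sigma(X,JX)&=4(1-j'^2)/j^2=-4k^2+\frac8{j^2}\int_0^rkk'j^2\,ds.
\end{align*}
From $j^2=pjj'\leq\lambda^{-1}(j^2)'$ we get $\int_0^rj^2\leq j^2/\lambda$. Hence these three curvatures differ from $-4k^2$, $-k^2$, $-4k^2$ by at most $Ck^2/\lambda$.

By $U(n-1)$-invariance, the holomorphic sectional curvature of a unit vector $v_1+v_2$, with $v_1\perp E$ and $v_2\in E$, equals
$$K^\Sigma(\partial_r,J\partial_r)|v_1|^4+8K^\Sigma(\partial_r,X)|v_1|^2|v_2|^2+K^\Sigma(X,JX)|v_2|^4.$$
A K\"ahler curvature tensor is determined linearly by its holomorphic sectional curvatures. Therefore $k^{-2}R^\Sigma$ is within $C/\lambda$ of the tensor of constant holomorphic sectional curvature $-4$. The sectional curvatures of the latter lie in $[-4,-1]$, and (ii) follows for large $\lambda$.
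\end{proof}

We now define the ambient metric. Fix $Z\in C_c^\infty((-1,1))$ such that
$$Z(s)=s^2/2\ \text{ near }s=0,\qquad|Z''|\leq1.$$
To obtain such a function, take an even bump function with values in $[0,1]$ which equals $1$ near $0$ and has very small support. Add a small even function supported in $\{\frac12<|s|<1\}$, so that the sum $\zeta$ satisfies $\int_0^1\zeta\,ds=\int_0^1s\zeta\,ds=0$. Then integrate $\zeta$ twice from $0$.

Define $t_0>0$ by $\tanh t_0=\kappa$, and put $c_0=\cosh t_0$, $s_0=\sinh t_0$. For $0<\delta<t_0/2$ and $s=(t-t_0)/\delta$, set
\begin{align*}
a(t)&=\cosh t-(1-\kappa^2)c_0\,\delta^2Z(s),\\
b(t)&=\sinh t\cosh t,\\
\gamma(t)&=1+2(2-n)\kappa\,\delta Z'(s).
\end{align*}
At $t=t_0$ we have
\begin{equation}\label{jets}
a=c_0,\quad\frac{a'}a=\frac b{a^2}=\kappa,\quad\frac{a''}a=\kappa^2,\quad\gamma=1,\quad\gamma'=2(2-n)\kappa.
\end{equation}
Define two functions on $\Sigma$ by
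\begin{equation}\label{w12}
\begin{aligned}
w_1&=2\kappa^3c_0^2f,\\
w_2&=\frac{2\kappa^3}{\kappa+w_1}-(\kappa+w_1)^2-\kappa^2-\kappa w_1-\frac{2(2-n)^2s_0^4}{nc_0^2}|\alpha|^2.
\end{aligned}
\end{equation}
Both are fixed smooth functions of $(f,|\alpha|^2)\in[0,\infty)^2$ which vanish at $(0,0)$. Hence Lemma \ref{base} gives, on $\Sigma$,
\begin{equation}\label{west}
|w_l|+|\nabla w_l|\leq C/\lambda,\qquad|\nabla^2w_l|\leq C\qquad(l=1,2).
\end{equation}
Let $N=\Sigma\times\R^2$, and let $(t,z)$ be polar coordinates on $\R^2$. We set
$$g'=dt^2+a^2g_\Sigma+b^2(dz+\gamma\alpha)^2,\qquad w=\delta Z'(s)w_1+\delta^2Z(s)w_2,\qquad\hat g=e^{2w}g'.$$
Near $t=0$ we have $a=\cosh t$, $\gamma=1$ and $w=0$. Since $b$ is odd and $b'(0)=1$, both $g'$ and $\hat g$ are smooth metrics on $N$.

Outside the layer $\{|t-t_0|\leq\delta\}$, the metric $\hat g$ is a K\"ahler metric of Calabi's type \cite{Calabi}. It is modeled on the complex hyperbolic metric in cylindrical coordinates (cf.~\cite{Belegradek}). Changing the jet of a metric inside a thin layer, while keeping an open curvature condition, is also a familiar device (cf.~\cite{BH}). We need uniform bounds on a non-compact layer, so we verify them directly.

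\begin{lemm}\label{curv}
If $\delta$ is small and then $\lambda$ is large, the sectional curvature $\hat K$ of $\hat g$ satisfies
$$-Ck(r)^2\leq\hat K\leq-\frac{\kappa^2}2.$$
Moreover, $\hat g\geq\frac14dt^2+g_\Sigma$ on $\{t>0\}$, and $\hat g$ is complete.
\end{lemm}

\begin{proof}
We write $o(1)$ for any quantity which vanishes outside the layer and is bounded in absolute value by $C\delta+C(\delta)/\lambda$, uniformly on $N$. By continuity, we may assume that $t>0$.

We first treat $g'$. We apply (\ref{KK}) with
$$g_Q=dt^2+a^2g_\Sigma,\qquad F=2\gamma\omega+\gamma'dt\wedge\alpha.$$
Up to $o(1)$, the functions $a$, $a'$, $\gamma$ are equal to $\cosh t$, $\sinh t$, $1$. Since $|Z''|\leq1$, we also have
\begin{equation}\label{layer}
\kappa^2+o(1)\leq\frac{a''}a\leq C,\qquad\frac{b|\gamma'|}{a^2}\leq2n\kappa^2+o(1).
\end{equation}
By Lemma \ref{base} (iv), every term in (\ref{KK}) which contains $\alpha$ without a derivative along $\Sigma$ is $o(1)$.

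Every tangent plane $\Pi$ of $N$ is spanned by $Y$ and $\cos\vartheta\,X+\sin\vartheta\,V$, for some orthonormal $X,Y\in TQ$ and some $\vartheta$. Put $y=dt(Y)$ and $\Omega=a^2\omega(X,Y)$. Then $|\Omega|\leq\mu$, with $\mu$ as in (\ref{warp}). By (\ref{KK}), (\ref{warp}), (\ref{layer}) and $K^\Sigma\leq-4$,
\begin{align*}
-K'(X,Y)&\geq(1-\mu^2)\kappa^2+\mu^2\Bigl(1+\frac3{\cosh^2t}\Bigr)+3\Omega^2\tanh^2t+o(1)\\
&\geq\kappa^2+3\Omega^2+o(1).
\end{align*}
Next, $b''/b=4$ and $b'/b=\coth t+\tanh t$ give
$$-K'(V,Y)=4y^2+(1-y^2)\Bigl(\frac{a'b'}{ab}-\frac{b^2\gamma^2}{a^4}\Bigr)+o(1)=1+3y^2+o(1).$$
For the mixed term we find
\begin{align*}
\langle R'(X,Y)Y,V\rangle={}&\frac b{a^2}\Bigl(3\gamma\Bigl(\frac{b'}b-\frac{a'}a\Bigr)+\gamma'\Bigr)y\Omega\\
&+\frac{b\gamma'}2\,(dt\wedge\nabla^\Sigma_Y\alpha)(X,Y)+o(1),
\end{align*}
where $\nabla^\Sigma_Y$ is the derivative along the projection of $Y$ to $\Sigma$. By Lemma \ref{base} (iii), $|(dt\wedge\nabla^\Sigma_Y\alpha)(X,Y)|\leq5/a^2$. Together with (\ref{layer}), this yields
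$$\bigl|\langle R'(X,Y)Y,V\rangle-3y\Omega\bigr|\leq7n\kappa^2+o(1).$$
Adding the three estimates, we obtain
\begin{align*}
-K'(\Pi)\geq{}&\kappa^2\cos^2\vartheta+\sin^2\vartheta+3(\Omega\cos\vartheta-y\sin\vartheta)^2\\
&-14n\kappa^2|\sin\vartheta\cos\vartheta|+o(1)\\
\geq{}&\kappa^2(1-98n^2\kappa^2)\cos^2\vartheta+\tfrac12\sin^2\vartheta+o(1)\\
\geq{}&\tfrac34\kappa^2+o(1).
\end{align*}
In the same formulas, all terms except the one containing $K^\Sigma$ are bounded by $C+o(1)$. Hence $K'\geq-Ck(r)^2$ once the $o(1)$ terms are small.

We now pass to $\hat g$. The second derivatives of $w$ along $\Sigma$ are at most $C\delta$ by (\ref{west}). Every other term of $w$, of its gradient and of its $g'$-Hessian contains one of $w_l$, $\nabla w_l$, with a coefficient bounded by $C(\delta)$. So $w$, its gradient and its Hessian are all $o(1)$. By (\ref{conf}), the curvature bounds for $\hat g$ follow if we choose first $\delta$ and then $\lambda$.

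Outside the layer, $e^w=1$ and $a\geq1$. Inside it, $e^w=1+o(1)$ and $e^wa=c_0+o(1)$ with $c_0>1$. We may thus assume that $\hat g\geq\frac14dt^2+g_\Sigma$. Then the proper function $t+r$ is Lipschitz, and $\hat g$ is complete.
\end{proof}

We fix $\delta$ and $\lambda$ as in Lemma \ref{curv}.

\begin{lemm}\label{tube}
The hypersurface $M=\{t=t_0\}$ of $(N,\hat g)$ is $\kappa$-Sasakian. It satisfies $(\ref{EL})$, with $h=2n(\kappa+w_1)$.
\end{lemm}

\begin{proof}
Near $M$ we have $w=(t-t_0)w_1+\frac12(t-t_0)^2w_2$. So $\nu=\partial_t$ is a unit normal, and the induced metric is
$$g=c_0^2g_\Sigma+s_0^2c_0^2(dz+\alpha)^2.$$
It is $\kappa$-Sasakian with $T=V$.

We have $\langle A\,\cdot,\cdot\rangle=\frac12\partial_t\hat g$ on $TM$. By (\ref{jets}), for horizontal $X,Y$,
$$\langle AX,Y\rangle=(\kappa+w_1)\langle X,Y\rangle,\qquad\langle AX,T\rangle=\tfrac12b\gamma'\alpha(X)=(2-n)s_0^2\,\alpha(X).$$
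Thus $h=2n(\kappa+w_1)$ and $Th=0$. The $1$-form which is $g$-dual to $J\nabla h$ is $4n\kappa^3c_0^2\alpha=4n\kappa s_0^2\alpha$. Therefore (\ref{shape}) holds, and
$$\langle\xi,\cdot\rangle=(2-n)s_0^2\,\alpha,\qquad|\xi|^2=\frac{(2-n)^2s_0^4}{c_0^2}|\alpha|^2,$$
where $|\alpha|$ is still measured by $g_\Sigma$.

It remains to check (\ref{normal}). By (\ref{KK}), (\ref{warp}) and (\ref{jets}),
$$K'(\nu,X_i)=-\frac{a''}a-\frac34b^2\gamma'^2\alpha(X_i)^2=-\kappa^2-3\langle\xi,X_i\rangle^2.$$
Along $M$, the function $w$ vanishes and has gradient $w_1\nu$. Its $g'$-Hessian takes the value $w_2$ on $(\nu,\nu)$ and the value $\kappa w_1$ on $(X_i,X_i)$. So (\ref{conf}) gives
$$\sum_i\hat K(\nu,X_i)=-2n(\kappa^2+\kappa w_1+w_2)-3|\xi|^2.$$
By (\ref{w12}), the right-hand side of (\ref{normal}) equals
$$2nh\Bigl((\kappa+w_1)^2+\frac2n|\xi|^2+\kappa^2+\kappa w_1+w_2\Bigr)=2nh\,\frac{2\kappa^3}{\kappa+w_1}=8n^2\kappa^3.$$
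On functions pulled back from $\Sigma$, we have $\Delta_b=c_0^{-2}\Delta$. Hence the left-hand side is $4n\kappa^3\Delta f=8n^2\kappa^3$. Lemma \ref{hyp} now applies.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{main}$]
Equip $N$ with the metric $\kappa^2\hat g$, and let $q_0$ be the origin. By Lemma \ref{curv}, $N$ is complete, $K^N\leq-\frac12$ and $\rho\geq\kappa r$. Hence $k(r)\leq\lambda G(\rho)$, and $N$ has curvature growth at most $G$.

The hypersurface $M=\Sigma\times S^1$ is a closed subset of $N$. So it is properly embedded and complete. By Lemma \ref{tube}, its induced metric $\kappa^2g$ is a Sasakian Webster metric, and the inclusion $\phi$ is pseudo biharmonic. Finally,
$$|\tau_b(\phi)|=h/\kappa=2n(1+2s_0^2f),$$
and $f$ is non-negative and bounded.
\end{proof}

\section{Conjecture \ref{CR} for proper immersions}\label{Prop}

In this section we prove Theorem \ref{proper}. We start with a differential inequality, whose Riemannian version appears in \cite{AM}, \cite{Maeta}.

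\begin{lemm}\label{ineq}
Let $\phi:(M^{2n+1},g_\theta)\to N$ be a pseudo biharmonic isometric immersion, and assume that $K^N\leq0$. Then $u=|\tau_b(\phi)|^2$ satisfies
\begin{equation}\label{KO}
\Delta_bu\geq\frac1n\,u^2.
\end{equation}
\end{lemm}

\begin{proof}
Write $\tau=\tau_b(\phi)$. Since $\tau$ is normal, $\sum_i\langle\nabla^\phi_{X_i}\tau,d\phi(X_i)\rangle=-u$. By (\ref{EL}), $K^N\leq0$ and the Cauchy-Schwarz inequality,
$$\frac12\Delta_bu\geq\sum_i|\nabla^\phi_{X_i}\tau|^2\geq\sum_i\langle\nabla^\phi_{X_i}\tau,d\phi(X_i)\rangle^2\geq\frac{u^2}{2n}.$$
\end{proof}

The following proof uses the maximum principle of Cheng and Yau \cite{CY} with an extrinsic cut-off function, as in \cite{AM} and \cite[Lemma 3.1]{Maeta}. We adapt the cut-off function to $G$, which allows us to include the borderline case $\beta=2$ of Corollary \ref{power}.

\begin{proof}[Proof of Theorem $\ref{proper}$]
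Replacing $G$ by $\sqrt L\,G$, we may assume that $L=1$. Set
$$\Psi(r)=\int_0^r\frac{s\,ds}{1+sG(s)},\qquad\psi=\Psi\circ\rho\circ\phi.$$
Then $0\leq\Psi'\leq1$, $\Psi''\leq1$, and $\Psi(r)\to\infty$ as $r\to\infty$. So $\psi$ is a proper function on $M$.

Suppose that $u(x_0)>0$, and let $R>\psi(x_0)$. On the compact set $\{\psi\leq R\}$, the function $P=(R-\psi)^2u$ attains a positive maximum at a point $x$ with $\psi(x)<R$.

We claim that we may compute as if $\psi$ were smooth at $x$, with
\begin{equation}\label{barrier}
|\nabla\psi|\leq1,\qquad\Delta_b\psi\leq2n+\sqrt u\qquad\text{at }x.
\end{equation}
Assume first that $r=\rho(\phi(x))>0$, and take a minimal geodesic from $q_0$ to $\phi(x)$. It has no conjugate points, because $K^N\leq0$. So the norm of the corresponding local inverse of $\exp_{q_0}$ is a smooth function $\tilde\rho\geq\rho$, with equality at $\phi(x)$. Along this geodesic, $K^N\geq-G(r)^2$. The Hessian comparison theorem gives, at $\phi(x)$,
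$$\nabla^2\tilde\rho\leq\bigl(G(r)+r^{-1}\bigr)\bigl(g_N-d\tilde\rho\otimes d\tilde\rho\bigr).$$
Since $\Psi'(r)(G(r)+r^{-1})=1$, the function $\Psi(\tilde\rho)$ has gradient of length at most $1$ and Hessian at most $g_N$ at $\phi(x)$. If $\phi(x)=q_0$, the function $\rho^2/2\geq\Psi(\rho)$ has the same properties. In either case, the composition with $\phi$ is a smooth function which touches $\psi$ from above at $x$ and satisfies (\ref{barrier}). Replacing $\psi$ by this function keeps the local maximum of $P$ at $x$. This proves the claim.

At $x$ we have $\nabla\log P=0$ and $\Delta_b\log P\leq0$. It follows that
$$\frac{\Delta_bu}u\leq\frac{6|\nabla_b\psi|^2}{(R-\psi)^2}+\frac{2\Delta_b\psi}{R-\psi}.$$
By (\ref{KO}) and (\ref{barrier}),
$$\frac{P(x)}n\leq6+4nR+2\sqrt{P(x)}\leq6+4nR+2n+\frac{P(x)}{2n}.$$
Since $P(x_0)\leq P(x)$, we conclude that
$$u(x_0)\leq\frac{2n(6+2n+4nR)}{(R-\psi(x_0))^2}.$$
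The right-hand side tends to $0$ as $R\to\infty$, which is a contradiction.
\end{proof}

\section{Conjecture \ref{CR} and volume growth}\label{Vol}

Inequality (\ref{KO}) also gives an intrinsic condition under which Conjecture \ref{CR} holds. It needs neither properness nor a lower bound for $K^N$. The argument is a standard one for the Laplacian; see \cite{PRS} for results of this kind. We denote by $B_R$ the ball of radius $R$ about a fixed point of $(M,g_\theta)$.

\begin{prop}\label{vol}
Conjecture $\ref{CR}$ holds if $\liminf_{R\to\infty}R^{-2}\log\vol(B_R)=0$. On the other hand, for every $\varepsilon>0$ and $n\geq1$, it has a counterexample with $\log\vol(B_R)=O(R^{2+\varepsilon})$.
\end{prop}

\begin{proof}
Let $0\leq\chi\leq1$ be a Lipschitz function with $\chi=1$ on $B_R$, $\chi=0$ outside $B_{2R}$, and $|\nabla\chi|\leq1/R$. For $m\geq2$, multiply (\ref{KO}) by $u^{m-1}\chi^{2m+2}$ and integrate by parts. Young's inequality gives
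$$\frac1n\int_M(u\chi^2)^{m+1}\leq\frac{(m+1)^2}{m-1}\int_M(u\chi^2)^m|\nabla_b\chi|^2\leq\frac{3(m+1)}{R^2}\int_M(u\chi^2)^m.$$
By H\"older's inequality,
$$\|u\|_{L^{m+1}(B_R)}\leq\frac{3n(m+1)}{R^2}\vol(B_{2R})^{\frac1{m+1}}.$$
Fix $\eta>0$ and take $m+1=\eta R^2$. Let $R\to\infty$ along a sequence for which $R^{-2}\log\vol(B_{2R})\to0$. We get $u\leq3n\eta$ on every fixed ball. Since $\eta$ is arbitrary, $u=0$.

For the second assertion, take $G(r)=(1+r^2)^{(1+\varepsilon)/2}$ in Section \ref{Main}. The Webster metric of the example is $s_0^2g_\Sigma+s_0^4(dz+\alpha)^2$, so $B_R\subset\{r\leq R/s_0\}$. The volume of the latter set is a constant multiple of $j(R/s_0)^{2n}$. Since $k$ is non-decreasing, Sturm's comparison theorem gives $j(r)\leq e^{rk(r)}$. Hence $\log\vol(B_R)=O(R^{2+\varepsilon})$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AM}
K.~Akutagawa and S.~Maeta,
{\em Biharmonic properly immersed submanifolds in Euclidean spaces},
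Geom. Dedicata {\bf 164}, (2013), 351--355.

\bibitem{BH}
C.~B\"ar and B.~Hanke,
{\em Local flexibility for open partial differential relations},
Comm. Pure Appl. Math. {\bf 75}, (2022), 1377--1415.

\bibitem{BDU}
E.~Barletta, S.~Dragomir and H.~Urakawa,
{\em Pseudoharmonic maps from nondegenerate CR manifolds to Riemannian manifolds},
Indiana Univ. Math. J. {\bf 50}, (2001), 719--746.

\bibitem{Belegradek}
I.~Belegradek,
{\em Complex hyperbolic hyperplane complements},
Math. Ann. {\bf 353}, (2012), 545--579.

\bibitem{Blair}
D.~E.~Blair,
{\em Riemannian geometry of contact and symplectic manifolds},
2nd ed., Progr. Math. {\bf 203}, Birkh\"auser, (2010).

\bibitem{CMO}
R.~Caddeo, S.~Montaldo and C.~Oniciuc,
{\em Biharmonic submanifolds of $S^3$},
Internat. J. Math. {\bf 12}, (2001), 867--876.

\bibitem{Calabi}
E.~Calabi,
{\em M\'etriques k\"ahl\'eriennes et fibr\'es holomorphes},
Ann. Sci. \'Ecole Norm. Sup. (4) {\bf 12}, (1979), 269--294.

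\bibitem{Chen}
B.-Y.~Chen,
{\em Some open problems and conjectures on submanifolds of finite type},
Soochow J. Math. {\bf 17}, (1991), 169--188.

\bibitem{CY}
S.-Y.~Cheng and S.-T.~Yau,
{\em Maximal space-like hypersurfaces in the Lorentz-Minkowski spaces},
Ann. of Math. {\bf 104}, (1976), 407--419.

\bibitem{DM}
S.~Dragomir and S.~Montaldo,
{\em Subelliptic biharmonic maps},
J. Geom. Anal. {\bf 24}, (2014), 223--245.

\bibitem{DT}
S.~Dragomir and G.~Tomassini,
{\em Differential geometry and analysis on CR manifolds},
Progr. Math. {\bf 246}, Birkh\"auser, (2006).

\bibitem{Jiang}
G.~Y.~Jiang,
{\em $2$-harmonic maps and their first and second variational formulas},
Chinese Ann. Math. Ser. A {\bf 7}, (1986), 389--402.

\bibitem{Maeta}
S.~Maeta,
{\em Biminimal properly immersed submanifolds in complete Riemannian manifolds of non-positive curvature},
arXiv preprint, (2012).

\bibitem{NU}
N.~Nakauchi and H.~Urakawa,
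{\em Biharmonic submanifolds in a Riemannian manifold with non-positive curvature},
Results Math. {\bf 63}, (2013), 467--474.

\bibitem{OT}
Y.-L.~Ou and L.~Tang,
{\em On the generalized Chen's conjecture on biharmonic submanifolds},
Michigan Math. J. {\bf 61}, (2012), 531--542.

\bibitem{PRS}
S.~Pigola, M.~Rigoli and A.~G.~Setti,
{\em Volume growth, ``a priori'' estimates, and geometric applications},
Geom. Funct. Anal. {\bf 13}, (2003), 1302--1328.

\bibitem{Urakawa}
H.~Urakawa,
{\em CR rigidity of pseudo harmonic maps and pseudo biharmonic maps},
Hokkaido Math. J. {\bf 46}, (2017), 141--187.

\end{thebibliography}

\end{document}
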